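\documentclass[11pt]{article}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[margin=25mm]{geometry}
\usepackage{hyperref}

\newcommand{\ceil}[1]{\lceil{#1}\rceil}
\newcommand{\Oh}{\mathcal{O}}
\DeclareMathOperator{\pw}{pw}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title{\bf Long Cycles and Pathwidth \\ of Highly Connected Graphs: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Marshall and Wood [\emph{J.\ Graph Theory}, 2015] proved that a $(k+1)$-connected graph either contains $k$ disjoint cycles of length at least $t$ or has pathwidth $\Oh(t^3+tk^2)$. We give a one-page proof. Like theirs, it starts from the Erd\H{o}s--P\'osa property of long cycles. After that it needs only one depth-first forest, Menger's Theorem and the pigeonhole principle, and it yields the stronger bound $\Oh(t^2+tk+k\log k)$. Separately, we combine the method with a known result on treedepth to obtain $\Oh(tk+k\log k)$, which has the optimal order when $t\geq\log k$.
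\end{abstract}

\section{Introduction}

Marshall and Wood~\cite{MW} proved that if a $(k+1)$-connected graph has no $k$ disjoint cycles of length at least $t$, then its pathwidth is $\Oh(t^3+tk^2)$. They noted that a result of Fiorini and Herinckx~\cite{FH} lowers this to $\Oh(t^3+tk\log k)$, and they showed that no bound holds for $k$-connected graphs. Our main contribution is a short proof of their theorem, in the following stronger form.

\begin{theorem}
\label{thm:main}
If a $(k+1)$-connected graph $G$ has no $k$ disjoint cycles of length at least $t$, then $\pw(G)\in\Oh(t^2+tk+k\log k)$.
\end{theorem}

We keep the outline of~\cite{MW}: delete a small set $H$ meeting all the long cycles, and if $G-H$ has large pathwidth, find $k$ disjoint long cycles, each with one vertex in $H$. Marshall and Wood carry this out in the block-cut-forest of $G-H$. They bound the pathwidth of each block, combine these bounds by induction, extract a subdivided binary tree, distribute its subtrees among vertices of $H$ by two averaging arguments, estimate distances between its leaves, and finally reroute the resulting cycles through the blocks to make them disjoint.

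We work instead in a depth-first forest of $G-H$. Large pathwidth gives many disjoint tall subtrees, and each tall subtree has $k$ neighbours in $H$ attached far below its root. Two subtrees with a common such neighbour give a long cycle, so the $k$ cycles can be chosen greedily. Blocks and binary tree minors do not appear, and since the forest is a subgraph of $G$, nothing has to be rerouted.

Two further ideas are borrowed. Bounding the span of an edge in a depth-first tree is how Marshall and Wood treat 2-connected graphs~\cite[Lemma~3]{MW}. The concatenation of path decompositions in Lemma~\ref{lem:split} is a standard device; Groenland, Joret, Nadara and Walczak~\cite{GJNW} use it in a similar induction to find binary trees in graphs of small treewidth and large pathwidth. We prove what we need of both.

Bria\'nski, Joret, Majewski, Micek, Seweryn and Sharma~\cite{BJMMSS} showed that circumference is an upper bound on treedepth for 2-connected graphs. The bound in Theorem~\ref{thm:main} can also be reached by inserting their theorem and that of Mousset, Noever, \v{S}kori\'c and Weissenberger~\cite{MNSW} into the original proof. Our proof of Theorem~\ref{thm:main} does not use~\cite{BJMMSS}. With its help, the method removes the quadratic term.

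\begin{theorem}
\label{thm:linear}
If a $(k+1)$-connected graph $G$ has no $k$ disjoint cycles of length at least $t$, then $\pw(G)\in\Oh(tk+k\log k)$.
\end{theorem}

For $k\geq2$ and $t\geq 3$, the complete graph $K_{tk-1}$ satisfies these hypotheses and has pathwidth $tk-2$. So Theorem~\ref{thm:linear} is tight up to a constant factor when $t\geq\log k$.

Section~\ref{sec:main} contains the whole proof of Theorem~\ref{thm:main}. The refinement giving Theorem~\ref{thm:linear} is in Section~\ref{sec:linear}, and Section~\ref{sec:minors} ends with a question.

\section{Definitions}

Graphs are finite and simple, and `disjoint' means vertex-disjoint. A \emph{path decomposition} of a graph $G$ is a sequence of subsets of $V(G)$, called \emph{bags}, such that each vertex lies in a non-empty interval of bags and the two ends of each edge lie in a common bag. The \emph{pathwidth} $\pw(G)$ is the least $w$ such that $G$ has a path decomposition with all bags of size at most $w+1$.

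In a rooted forest $T$, the \emph{depth} of a vertex is its distance from the root of its component. Each vertex counts as its own ancestor and descendant. We write $T_v$ both for the subtree formed by the descendants of $v$ and for its vertex set. Vertices $u$ and $v$ are \emph{unrelated} if neither is an ancestor of the other; that is, if $T_u\cap T_v=\emptyset$. A rooted spanning forest of a graph is \emph{depth-first} if no edge of the graph joins two unrelated vertices. Depth-first search shows that every graph has such a forest. The \emph{span} of an edge is the difference between the depths of its ends.

Throughout, $k\geq1$ and $t\geq3$ are integers. A cycle is \emph{long} if its length is at least $t$. A \emph{hitting set} is a set of vertices that meets every long cycle.

\section{Proof of Theorem~\ref{thm:main}}
\label{sec:main}

Birmel\'e, Bondy and Reed~\cite{BBR} proved that every graph with no $k$ disjoint long cycles has a hitting set of size $\Oh(tk^2)$, and Mousset \emph{et al.}~\cite[Theorem~1.1]{MNSW} improved this to $\Oh(tk+k\log k)$. The implied constants are absolute.

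Let $G$ be a $(k+1)$-connected graph with no $k$ disjoint long cycles. Let $H$ be a smallest hitting set, let $h:=|H|$, and let $T$ be a depth-first spanning forest of $G-H$. Every edge of $G-H$ has span less than $t$, since otherwise it would form a long cycle with a path in $T$. For $v\in V(T)$, define
$$p(v):=\pw(G[T_v]).$$

\begin{lemma}
\label{lem:split}
Let $q\geq1$ and $i\geq0$ be integers. If $p(v)\geq q+it$, then $T_v$ contains $2^i$ pairwise unrelated vertices $u$ with $p(u)\geq q$.
\end{lemma}

\begin{proof}
The case $i=0$ is trivial, and the general case follows by applying the case $i=1$ repeatedly. So let $i=1$, and suppose that $U:=\{u\in T_v:p(u)\geq q\}$ has no two unrelated vertices. Since $U$ is closed under taking ancestors in $T_v$, it forms a path $u_1,\dots,u_n$ descending from $u_1=v$.

Let $G_\ell$ be the union of the graphs $G[T_w]$ over the children $w\notin U$ of $u_\ell$. These graphs are disjoint, non-adjacent and of pathwidth less than $q$. So $G_\ell$ has a path decomposition with bags of size at most $q$ (one empty bag if $G_\ell$ is empty). Add $W_\ell:=\{u_s\in U:\ell-t<s\leq\ell\}$ to each of these bags, and concatenate the resulting sequences for $\ell=1,\dots,n$.

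Each vertex of $T_v$ lies in an interval of bags. Since spans are less than $t$, an edge of $G[T_v]$ whose deeper end is $u_\ell$ or lies in $G_\ell$ has its other end in $G_\ell$ or $W_\ell$. Thus we have a path decomposition of $G[T_v]$ with bags of size at most $q+t$, contradicting $p(v)\geq q+t$.
\end{proof}

Say that $x\in H$ is a \emph{deep neighbour} of $T_u$ if $x$ is adjacent to a vertex of $T_u$ whose distance from $u$ in $T$ is at least $t$.

\begin{lemma}
\label{lem:deep}
If $p(u)\geq t^2$, then $T_u$ has at least $k$ deep neighbours.
\end{lemma}

\begin{proof}
The paths from $u$ to the leaves of $T_u$, listed from left to right, form a path decomposition of $G[T_u]$. So one of them, ending at a leaf $b$, has length at least $t^2$. Let $a$ be the vertex at distance $t$ from $u$ on this path. By Menger's Theorem, $G$ contains $k+1$ internally disjoint paths from $b$ to $a$. Stop each of them at its first vertex outside $T_a\setminus\{a\}$. Since $T$ is depth-first, this vertex is in $H$ or is an ancestor of $a$.

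A path that stops at an ancestor of $a$ lies in $G-H$. It changes depth by at least $t^2-t$ using edges of span at most $t-1$, so it has at least $t$ edges. Two such paths, together with the (possibly trivial) path of ancestors of $a$ between their ends, would form a long cycle in $G-H$. Hence at least $k$ of the paths stop in $H$. Their last vertices are distinct and have neighbours in $T_a$, so they are deep neighbours of $T_u$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $i:=\ceil{\log_2k}$ and $j:=\ceil{\log_2(h+1)}$. We show that
\begin{equation}
\label{eq:main}
\pw(G)<h+t^2+(i+j)t.
\end{equation}
Suppose not. Deleting a vertex lowers the pathwidth by at most 1, so some component of $G-H$ has pathwidth at least $t^2+(i+j)t$. Lemma~\ref{lem:split}, applied to its root, gives disjoint subtrees $T_{v_1},\dots,T_{v_k}$ with $p(v_\ell)\geq t^2+jt$ for each $\ell$.

For $\ell=1,\dots,k$ in turn, we find a vertex $x_\ell\in H\setminus\{x_1,\dots,x_{\ell-1}\}$ and a long cycle in $G[T_{v_\ell}\cup\{x_\ell\}]$. By Lemma~\ref{lem:split} again, $T_{v_\ell}$ contains $h+1$ disjoint subtrees $T_u$ with $p(u)\geq t^2$. By Lemma~\ref{lem:deep}, each has a deep neighbour other than $x_1,\dots,x_{\ell-1}$. Since $|H|=h$, two of them, say $T_u$ and $T_{u'}$, share such a deep neighbour $x_\ell$. Let $y\in T_u$ and $y'\in T_{u'}$ be neighbours of $x_\ell$ witnessing this. The $yy'$-path in $T_{v_\ell}$ passes through $u$, so it has length at least $t$, and $x_\ell$ completes it to a long cycle.

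These $k$ cycles are disjoint, and this contradiction proves~\eqref{eq:main}. Since $h\in\Oh(tk^2)$, we have $(i+j)t\in\Oh(t\log(tk))$, and thus $\pw(G)\leq h+\Oh(t^2+tk)$. This is $\Oh(t^2+tk^2)$ by~\cite{BBR}, which already implies the theorem of Marshall and Wood, and it is $\Oh(t^2+tk+k\log k)$ by~\cite{MNSW}.
\end{proof}

\section{Proof of Theorem~\ref{thm:linear}}
\label{sec:linear}

Keep $G$, $H$, $h$, $T$ and $p$ as above. Bria\'nski \emph{et al.}~\cite[Theorem~2]{BJMMSS} proved that every edge of a 2-connected graph $J$ lies on a cycle whose length is at least the treedepth of $J$. Since treedepth exceeds pathwidth,
\begin{equation}
\label{eq:edge}
\text{every edge of a 2-connected graph $J$ lies on a cycle of length at least $\pw(J)+1$.}
\end{equation}
In particular, each block of $G-H$ has pathwidth at most $t-2$.

Call $u\in V(T)$ a \emph{gate} if every edge of $G-H$ that leaves $T_u$ ends at the parent of $u$. Roots are gates. For a gate $u$, let $P_u$ be the set of vertices whose nearest gate ancestor is $u$. If $w$ is not a gate, then the first two edges on the path in $T$ from $w$ to its root lie on a common cycle of $G-H$. Hence $P_u$ is contained in a block, as in Tarjan's algorithm~\cite{Tarjan}, and so $\pw(G[P_u])\leq t-2$. For gates, Lemma~\ref{lem:split} has the following variant.

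\begin{lemma}
\label{lem:gates}
Let $q,m\geq1$ be integers. If $v$ is a gate with $p(v)\geq q+t+m$, then $T_v$ contains $m$ pairwise unrelated gates $u$ with $p(u)\geq q$.
\end{lemma}

\begin{proof}
Suppose not. List the gates $u\in T_v$ with $p(u)\geq q$ as $u_1,\dots,u_n$, in order of non-decreasing depth. Let $G_\ell$ be induced by the vertices of $T_v$ whose nearest listed ancestor is $u_\ell$. Each component of $G_\ell-P_{u_\ell}$ is $G[T_w]$ for a gate $w$ with $p(w)<q$ whose parent is in $P_{u_\ell}$. Take an optimal path decomposition of $G[P_{u_\ell}]$. For each such $w$, choose one of its original bags $B$ containing the parent of $w$, and insert directly after $B$ an optimal path decomposition of $G[T_w]$ with $B$ added to every bag. This gives a path decomposition of $G_\ell$ with bags of size less than $q+t$.

Let $W_\ell$ be the set of vertices of $G_1\cup\dots\cup G_\ell$ that are the parent of some $u_s$ with $s\geq\ell$. For $s>\ell$, the subtree $T_{u_s}$ avoids $G_1\cup\dots\cup G_\ell$. So the gates $u_s$ with $s>\ell$ and with parent in $W_\ell$ are pairwise unrelated. There are at most $m-1$ of them, whence $|W_\ell|\leq m$.

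Add $W_\ell$ to each bag of the decomposition of $G_\ell$, and concatenate for $\ell=1,\dots,n$. For a vertex of $G_s$, the indices $\ell$ for which it lies in $W_\ell$, if there are any, form an interval starting at $s$. An edge of $G[T_v]$ whose deeper end is in $G_\ell$ has its other end in $G_\ell$ or at the parent of $u_\ell$, which is then in $W_\ell$. Thus we have a path decomposition of $G[T_v]$ with bags of size less than $q+t+m$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:linear}]
By~\cite{MNSW}, it suffices to show that $\pw(G)\leq 2h+3t+k$. If $h=0$, this follows from~\eqref{eq:edge}. Suppose that $h\geq1$ and the bound fails. Then some root $r$ has $p(r)\geq t+(t+h+1)+(t+k)$. Two applications of Lemma~\ref{lem:gates} give $k$ disjoint subtrees $T_v$, each containing $h+1$ pairwise unrelated gates $u$ with $p(u)\geq t$. Fix one such $T_v$ and a set $Y\subseteq H$ with $|Y|<k$. We find a long cycle in $G[T_v\cup\{x\}]$ for some $x\in H\setminus Y$. Choosing greedily as before then gives $k$ disjoint long cycles, a contradiction.

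Let $u$ be one of the $h+1\geq2$ gates. Its parent $c$ lies in $T_v$ and is a descendant of none of these gates. Form a simple graph $J$ from $G-Y$ by identifying all the vertices outside $T_u\cup\{c\}$ (which include the other gates) to one vertex $z$, and adding the edge $cz$ if it is absent. The graph $J-z$ is connected, and no other vertex is a cut-vertex of $J$ because $G-Y$ is 2-connected. So $J$ is 2-connected, and by~\eqref{eq:edge}, $cz$ lies on a cycle of length at least $t+1$. Since $u$ is a gate, this cycle yields a path in $G$ of length at least $t$ from $c$ to $H\setminus Y$ with its interior in $T_u$.

Two of these $h+1$ paths end at the same vertex $x$. The path in $T_v$ between their first vertices consists of ancestors of those vertices, so it avoids both interiors. The three paths form the required cycle.
\end{proof}

\section{Relationship to Forbidden Minors}
\label{sec:minors}

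Following~\cite{MW}, write $C_{t,k}$ for the disjoint union of $k$ cycles of length $t$. A graph has a $C_{t,k}$ minor exactly when it has $k$ disjoint long cycles. Mousset \emph{et al.}~\cite{MNSW} showed that the largest treewidth of a $C_{t,k}$-minor-free graph is $\Theta(tk+k\log k)$. Theorem~\ref{thm:linear} says that, for $(k+1)$-connected graphs, an upper bound of the same order holds for pathwidth. The examples in~\cite{MNSW} that force the term $k\log k$ have bounded degree, so they are not $(k+1)$-connected when $k$ is large. Does every $(k+1)$-connected $C_{t,k}$-minor-free graph have pathwidth $\Oh(tk)$?

\end{document}
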